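\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\title{Chains of Commensurated Subgroups, Property (T) and the Fundamental Group at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}
\newcommand{\asc}{\prec\!\!\prec}

\begin{document}
\maketitle

\begin{abstract}
A subgroup $H$ of a group $G$ is {\it ascendantly commensurated} if it is joined to $G$ by a well-ordered chain of subgroups, each commensurated in the next. We show that a finitely generated group with an infinite, finitely generated subgroup $H$ of this kind, of infinite index, is 1-ended and semistable at $\infty$. When $G$ and $H$ are finitely presented we compute the fundamental pro-group of $G$ at $\infty$. It is free on the smash product of the ends of $H$ with the filtered ends of $(G,H)$. In particular, $G$ is simply connected at $\infty$ if and only if $H$ is 1-ended or $(G,H)$ has one filtered end. We also give a necessary and sufficient condition when $H$ is only finitely generated, and a theorem in all higher dimensions. This extends results of G. Conner and M. Mihalik and supplies their converse. If $G$ is finitely presented and $H$ is non-amenable with relative property (T), then semistability needs neither finite generation nor infinite index of $H$. Hence every finitely presented Kazhdan group is semistable at $\infty$.
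\end{abstract}

\section{Introduction}

Two subgroups of a group $G$ are {\it commensurable} when their intersection has finite index in each. The elements $g$ for which $gHg^{-1}$ is commensurable with $H$ form the {\it commensurator} $Comm(H,G)$. When this is all of $G$, one says that $H$ is {\it commensurated} and writes $H\prec G$. We call $H$ {\it ascendantly commensurated}, and write $H\asc G$, if there is a chain
$$H=Q_0\prec Q_1\prec\cdots\prec Q_\gamma\prec Q_{\gamma+1}\prec\cdots,\qquad Q_\alpha=G,$$
indexed by ordinals, in which each limit term is the union of the earlier terms. Finite chains define the {\it subcommensurated} subgroups, which include all subnormal subgroups.

Let $G$ be a 1-ended finitely presented group with Cayley 2-complex $X$. The fundamental groups of the complements of compact sets in $X$, based along a proper ray, form the {\it fundamental pro-group of $G$ at $\infty$}. The group is {\it semistable at $\infty$} when this inverse sequence satisfies the Mittag-Leffler condition, and {\it simply connected at $\infty$} when it is pro-trivial. These properties imply, respectively, that $H^2(G,\mathbb ZG)$ is free abelian and that it is zero \cite{GM}. Whether every finitely presented group is semistable at $\infty$ is a long-standing problem. The foundations are in \cite{Ge}, and \cite{M25} is a recent survey.

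B. Jackson \cite{J} and M. Mihalik \cite{M83} found conditions on a normal subgroup that force these properties. Their theorems were generalized in two steps.

\begin{theorem}\label{CMthm}{\bf (G. Conner, M. Mihalik \cite{CM})}
Let $H$ be an infinite, finitely generated, commensurated subgroup of infinite index in a finitely generated group $G$. Then $G$ is 1-ended and semistable at $\infty$. It is simply connected at $\infty$ provided both groups are finitely presented, and $H$ is 1-ended or $(G,H)$ has one filtered end.
\end{theorem}

\begin{theorem}\label{Mthm}{\bf (M. Mihalik \cite{M16})}
Let $H$ be an infinite, finitely generated, subcommensurated subgroup of infinite index in a finitely generated group $G$. Then $G$ is 1-ended and semistable at $\infty$. It is simply connected at $\infty$ provided $G$ is recursively presented and $H$ is finitely presented and 1-ended.
\end{theorem}

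Theorem \ref{Mthm} omits the case of one filtered end. Neither theorem says what happens when its condition on ends fails, or decides simple connectivity at $\infty$ when $H$ is not finitely presented. Our main theorem settles these points.

Write $E(H)$ for the space of ends of $H$ and $E(G,H)$ for the space of filtered ends of the pair. Suppose $E=\varprojlim E_n$ and $E'=\varprojlim E_n'$, for surjective sequences of finite pointed sets with base points $e_0$ and $e_0'$. The {\it free pro-group $F(E\wedge E')$} is the inverse sequence whose $n^{th}$ term is generated by $E_n\times E_n'$, subject only to the relations $(e,e_0')=(e_0,e')=1$.

Choose the presentation of $G$ so that its generators include a generating set $\mathcal H$ of $H$. We say {\it $H$-loops die at $\infty$} if for each compact $C\subset X$ there is a compact $D$ such that every loop of $\mathcal H$-edges in $X-D$, in whichever coset of $H$ it lies, is null-homotopic in $X-C$.

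\begin{theorem}\label{Main}{\bf (Main Theorem)}
Let $H$ be an infinite, finitely generated, ascendantly commensurated subgroup of infinite index in a finitely generated group $G$.
\begin{enumerate}
\item[(1)] $G$ is 1-ended and semistable at $\infty$.
\end{enumerate}
Assume further that $G$ is finitely presented.
\begin{enumerate}
\item[(2)] $G$ is simply connected at $\infty$ if and only if $H$-loops die at $\infty$ and either $H$ is 1-ended or $(G,H)$ has one filtered end.
\item[(3)] If $H$ is finitely presented, or merely lies in a finitely presented subgroup of infinite index in $G$, then $H$-loops die at $\infty$.
\item[(4)] If $H$-loops die at $\infty$, then the fundamental pro-group of $G$ at $\infty$ is pro-isomorphic to $F(E(H)\wedge E(G,H))$. It is trivial unless $Comm(H,G)$ has finite index in $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{three}
Let $H\asc G$ be infinite and of infinite index, with $H$ and $G$ finitely presented. Let $a$ be the number of ends of $H$ and $b$ the number of filtered ends of $(G,H)$. The fundamental pro-group of $G$ at $\infty$ is trivial if $a=1$ or $b=1$, and is $\mathbb Z$ if $a=b=2$. In all other cases it is the sequence of free groups $F_1\leftarrow F_2\leftarrow F_3\leftarrow\cdots$ in which each map kills the last generator. The group $H^2(G,\mathbb ZG)$ is free abelian of rank $(a-1)(b-1)$, where $0\cdot\infty=0$.
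\end{corollary}

For instance, a finitely presented group is simply connected at $\infty$ if it has a finitely generated free subnormal subgroup whose commensurator has infinite index. Theorem \ref{fg} below treats groups $G$ that are not finitely presented. Together with (1), it contains Theorem \ref{Mthm}.

Proving semistability with no hypothesis on the index of $H$ would solve the general problem, since one could take $H=G$. We do not achieve this. Under a rigidity assumption, however, we can remove both the index hypothesis and finite generation.

\begin{theorem}\label{Kaz}
Let $G$ be finitely presented and let $H\asc G$ be non-amenable. If $(G,H)$ has relative property (T), then $G$ is 1-ended and semistable at $\infty$. In particular, every finitely presented group with property (T) is semistable at $\infty$ and has free abelian $H^2(G,\mathbb ZG)$.
\end{theorem}

Finally, the gain of one dimension in Theorem \ref{Mthm} occurs in every dimension. Here 0-connected at $\infty$ means 1-ended.

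\begin{theorem}\label{High}
Let $n\geq1$ and let $H\asc G$ have infinite index, with $H$ and $G$ of type $F_{n+1}$. If $H$ is $(n-1)$-connected at $\infty$, then $G$ is $n$-connected at $\infty$.
\end{theorem}

\begin{example}
By (2), neither $F_2\times F_2$ nor $F_2\times\mathbb Z$ is simply connected at $\infty$. The first has a finitely generated 1-ended normal subgroup with quotient $\mathbb Z$ (see \cite{M16}), so the condition on loops in (2) is not automatic. In the second, $[F_2,F_2]$ is normal, lies in $F_2$, and has 1-ended quotient. So finite generation of $H$ cannot simply be dropped. A factor $F_2$ of $(F_2\times F_2)\rtimes\mathbb Z_2$, where $\mathbb Z_2$ swaps the factors, shows that the commensurator in (4) can be proper when the pro-group is non-trivial. The pair $\mathbb Z^{n+1}<\mathbb Z^{n+2}$ shows that Theorem \ref{High} is sharp.
\end{example}

Several earlier results are close to ours. Extensions of one infinite finitely presented group by another were known to have one of the three pro-groups of Corollary \ref{three}; see \cite{CLQR}. For commensurated subgroups, A. Margolis' K\"unneth theorem \cite{Ma} is a cohomological counterpart of (4) and of Theorem \ref{High}. For normal subgroups, hypotheses like the one in (3) occur in work of Jackson and Mihalik (see \cite{M25}). The proof of Theorem \ref{Kaz} uses the rescaling method of Mok, Korevaar--Schoen and Shalom (see \cite{Sh}). U. Bader and R. Sauer \cite{BS} have used ultraproducts in a related way, to obtain codimension two waist inequalities from property (T).

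\section{Preliminaries on Commensurated Subgroups}

All groups whose ends we consider are countable. Cayley graphs have edges $(v,vs)$, and ``almost all'' means all but finitely many. Subgroups of finite index are commensurated, and commensurable subgroups have the same commensurator. If $g\in Comm(H,G)$, then $gH$ and $H$ are at finite Hausdorff distance and $HgH$ is a finite union of left cosets of $H$ \cite{CM2}.

\begin{lemma}\label{chain}
Suppose $H\asc G$, with chain $(Q_\gamma)$.
\begin{enumerate}
\item[(a)] For each subgroup $K$ of $G$, $H\cap K\asc K$.
\item[(b)] If $H$ has infinite index in $G$, then $H$ is commensurated in the first term in which it has infinite index.
\item[(c)] If $H\leq L$ and $L$ has infinite index in $G$, then infinitely many points of $G/L$ have finite $H$-orbit.
\item[(d)] If $H$ and $G$ are finitely generated and $H$ has infinite index, then some $Q_\beta$ commensurates $H$ and has a finitely generated subgroup containing $H$ with infinite index.
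\end{enumerate}
\end{lemma}

\begin{proof}
For (a), intersect the chain with $K$. For (b), let $Q_\beta$ be that term. Each of its elements commensurates some $Q_\gamma$ with $\gamma<\beta$, and $H$ has finite index in $Q_\gamma$.

For (c), let $\Omega_\gamma$ be the set of points of $G/L$ with finite $Q_\gamma$-orbit. It depends only on the commensurability class of $Q_\gamma$, so $Q_{\gamma+1}$ preserves it. If the non-empty set $\Omega_0$ were finite, induction would show that every $Q_\gamma$ preserves $\Omega_0$ and has $\Omega_\gamma=\Omega_0$. This is impossible for $G$.

For (d), let $Q_\beta$ be the first term with a finitely generated subgroup containing $H$ with infinite index. Then $\beta=\gamma+1$ for some $\gamma$. For $g\in Q_\beta$, the group $J=gHg^{-1}\cap Q_\gamma$ has finite index in $gHg^{-1}$ and so is finitely generated. By minimality, $H$ has finite index in $\langle H,J\rangle$. Hence $H\cap gHg^{-1}$ has finite index in $gHg^{-1}$. The same holds for $g^{-1}$, so $g$ commensurates $H$.
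\end{proof}

\begin{lemma}\label{two}
Suppose $H\asc G$ is finitely generated and $Comm(H,G)$ has infinite index. Then there are a subgroup $P\asc G$ of infinite index and finitely generated subgroups $H_0,H_1\prec P$ such that $H_0$ has finite index in $H$ and $H_0\cap H_1$ has infinite index in $H_1$.
\end{lemma}

\begin{proof}
The first term of the chain not contained in $Comm(H,G)$ is a successor $Q_{\gamma+1}$. Take $g\in Q_{\gamma+1}-Comm(H,G)$. Replacing $g$ by $g^{-1}$ if necessary, assume $H\cap gHg^{-1}$ has infinite index in $gHg^{-1}$. The group $P=Q_\gamma\cap gQ_\gamma g^{-1}$ has finite index in both $Q_\gamma$ and $gQ_\gamma g^{-1}$, and it commensurates both $H$ and $gHg^{-1}$. Put $H_0=H\cap P$ and $H_1=gHg^{-1}\cap P$.
\end{proof}

Let $K\leq G$. A function $f$ on $G$ is {\it $K$-invariant} if it is constant on each left coset of $K$. It is {\it almost $K$-invariant} if, for each $k\in K$, $f(vk)=f(v)$ for almost all $v$. An infinite group, finitely generated or not, is {\it 1-ended} if each of its almost invariant subsets is finite or cofinite. This property passes to subgroups of finite index \cite{SW}.

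\begin{lemma}\label{oneend}
Suppose $K\leq G$ is 1-ended.
\begin{enumerate}
\item[(a)] Every almost $K$-invariant function on $G$ agrees almost everywhere with a $K$-invariant function.
\item[(b)] If $K\leq P$ and $K\cap pKp^{-1}$ is infinite for all $p\in P$, then $P$ is 1-ended.
\item[(c)] The union of an ascending chain of 1-ended groups containing $K$ is 1-ended.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ were a strictly increasing union of finite groups $K_i$, then $\bigcup_i(K_{2i+1}-K_{2i})$ would be almost invariant. So $K$ has an infinite finitely generated subgroup $B$. An almost $K$-invariant function $f$ is constant on almost all cosets $vB$ and takes finitely many values on each of the others. On each coset $vK$ it therefore takes some value infinitely often, and hence almost everywhere. It can differ from that value only on the finitely many exceptional $B$-cosets. This proves (a).

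In (b) and (c), part (a) lets us assume that a given almost invariant set $Z$ satisfies $ZK=Z$. In (b), the finite set $Z\triangle Zp$ is invariant under the infinite group $K\cap p^{-1}Kp$, so it is empty. In (c), let $K'$ be a term of the chain. By (a), $Z$ differs from a union of $K'$-cosets by a finite set. That set is $K$-invariant, so it is empty.
\end{proof}

A subset of $G$ is {\it $H$-finite} if it lies in finitely many right cosets $Hg$. Consider the sets $Z\subset G$ such that $Z\triangle Zg$ is $H$-finite for all $g$. Modulo $H$-finite sets they form a Boolean algebra, and we let $E(G,H)$ be its Stone space. For finitely generated $G$ and $H$, its number of points is the {\it number of filtered ends} of $(G,H)$ (see \cite{KR} and \S14.5 of \cite{Ge}). The space is unchanged if $G$ is replaced by a subgroup of finite index containing $H$.

If $H\prec G$, let $\Lambda$ be the graph with vertex set $G/H$ in which two cosets are adjacent when an edge of the Cayley graph joins them. By \cite{CM2}, $\Lambda$ is locally finite, its space of ends is $E(G,H)$, and it has $0$, $1$, $2$ or infinitely many ends.

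\section{Preliminaries on Semistability}\label{prelim}

Rays are proper edge paths. A finitely generated group $A$ is {\it 1-ended and semistable at $\infty$} if, after 2-cells for finitely many relations are attached at every vertex of a Cayley graph, all rays in the resulting complex $Y$ are properly homotopic. We use two facts from \cite{M86} and Sections 3 and 4 of \cite{CM}.

\begin{enumerate}
\item[(S1)] Any finite generating set of such a group may be used, and $Y$ may be chosen so that rays with a common initial vertex are properly homotopic relative to that vertex. For each compact $C\subset Y$ there is a compact $D$ such that, if the rays miss $D$, the homotopy can be chosen to miss $C$.
\item[(S2)] Suppose a subset $\mathcal B$ of a finite generating set of a group generates an infinite subgroup. Then there are rays $q_v$ of $\mathcal B$-edges, one at each vertex $v$, such that each compact set meets only finitely many of them.
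\end{enumerate}

Now let $X$ be the Cayley 2-complex of a 1-ended finitely presented group, and let $r$ be an embedded ray with vertices $r_0,r_1,\ldots$. Let $U_n$ be the unbounded component of the largest subcomplex with no vertex in the $n$-ball about $1$. It contains almost all cells of $X$. Put $\pi_n=\pi_1(U_n,r_i)$ for large $i$, with base points identified along $r$. The sequence $(\pi_n)$ is the fundamental pro-group at $\infty$. Semistability is equivalent to the statement that, for each $k$, the images of the $\pi_n$ in $\pi_k$ are eventually constant (\S16.1 of \cite{Ge}).

Choose a maximal tree of $U_k$ containing a tail of $r$. It assigns an element of $\pi_k$ to each directed edge of $U_k$. Give the other edges of $X$ the label $1$. We call this the {\it standard $\pi_k$-labeling}. The product of the labels along a loop in $U_k$, based on that tail, is the class of the loop.

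The next definition makes sense for every finitely generated group $G$. It is a non-abelian version of $H^2(G,\mathbb ZG)$ and is related to the near actions of \cite{Co}.

\begin{definition}
Let $\Sigma$ be a group. A function $c:G\times G\to\Sigma$ is a {\it cocycle} if, for each $N$,
$$c(v,v')\,c(v',v'')=c(v,v'')$$
for almost all triples of diameter at most $N$. Two cocycles are identified if, for each $N$, they agree on almost all pairs at distance at most $N$. (It suffices to check this on edges.) For any function $u:G\to\Sigma$, the cocycle
$$c^u(v,w)=u(v)\,c(v,w)\,u(w)^{-1}$$
is {\it equivalent} to $c$. For $K\leq G$, we say $c$ is {\it $K$-normalized} if, for each $k\in K$, $c(v,vk)=1$ for almost all $v\in G$. It is {\it $K$-trivial} if it is equivalent to a $K$-normalized cocycle, and {\it trivial} if it is $G$-trivial.

A cocycle is {\it based} if $c(r_i,r_{i+1})=1$ for large $i$. The {\it based class} of a based cocycle $c$ consists of the $c^u$ with $u(r_i)=1$ for large $i$.
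\end{definition}

If $c$ and $c^u$ are both based, then $u(r_i)$ is eventually constant. Multiplying $u$ on the left by a constant preserves $K$-normalization. So if $r$ lies in $K$, a based $K$-trivial cocycle has a $K$-normalized cocycle in its based class.

Suppose $G_0$ has finite index in $G$, and $j:G\to G_0$ is a retraction that moves points a bounded distance. A cocycle $c$ on $G_0$ extends to $G$ as $c(jv,jw)$. Every cocycle on $G$ is equivalent to the extension of its restriction, by $u(v)=c(jv,v)$.

\begin{lemma}\label{dict}
Suppose $G$ is 1-ended and finitely presented.
\begin{enumerate}
\item[(a)] The set of based classes of $\Sigma$-valued cocycles is $\varinjlim Hom(\pi_n,\Sigma)$, naturally in $\Sigma$.
\item[(b)] If every cocycle is trivial, then $G$ is simply connected at $\infty$.
\item[(c)] For a finitely generated subgroup $H$, $H$-loops die at $\infty$ if and only if every cocycle is $H$-trivial.
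\end{enumerate}
\end{lemma}

\begin{proof}
Write $c(\omega)$ for the product of the values of $c$ along an edge path $\omega$. For large $n$, this product is invariant under homotopies of paths in $U_n$ that fix end points. So a based class determines an element of $\varinjlim Hom(\pi_n,\Sigma)$.

Conversely, given $\pi_k\to\Sigma$, let $c(v,w)$ be the image of the product of the standard $\pi_k$-labels along a chosen geodesic from $v$ to $w$. Almost all loops of any given length are null-homotopic in $U_k$. Hence $c$ is a based cocycle, and it induces the given element of the limit. If $c$ and $c'$ induce the same homomorphism on $\pi_n$, for a large $n$, put $u(v)=c'(\omega)^{-1}c(\omega)$, where $\omega$ is any path in $U_n$ from a distant vertex of $r$ to $v$. Then $c^u=c'$. This proves (a).

If all cocycles are trivial, then by (a) the identity of $\pi_k$ becomes trivial on some $\pi_n$. This proves (b).

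For (c), suppose $H$-loops die at $\infty$. Given $c$, there is a finite set $D$ such that $c(\omega)=1$ for all $\mathcal H$-loops $\omega$ missing $D$. In each component of the graph of $\mathcal H$-edges on $G-D$, choose a base vertex and put $u(v)=c(\omega)$, where $\omega$ runs from that vertex to $v$. Then $c^u$ is $H$-normalized. Conversely, if the cocycle of the standard $\pi_k$-labeling is $H$-trivial, then all $\mathcal H$-loops outside some finite set have trivial label. They are therefore null-homotopic in $U_k$.
\end{proof}

\section{Semistability in the Main Theorem}

Call a group {\it good} if it is finitely generated, 1-ended and semistable at $\infty$. The next lemma is essentially due to Mihalik. Its proof follows Section 5 of \cite{CM} and Section 3 of \cite{M16}.

\begin{lemma}\label{adjoin}
Suppose $A\leq G$ is good, $B\leq A$ is infinite and finitely generated, and $g^{-1}Bg\leq A$. Then $\langle A,g\rangle$ is good.
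\end{lemma}

\begin{proof}
Assume $g\notin A$. Take a finite generating set $\mathcal A$ of $A$ containing a generating set $\mathcal B$ of $B$ and the elements $b'=g^{-1}bg$ for $b\in\mathcal B$. Choose $Y$ as in (S1). Form a complex $Y'$ from the Cayley graph of $\langle A,g\rangle$ on $\mathcal A\cup\{g\}$, using the relations of $Y$ and the squares $bg=gb'$. Each left coset of $A$ spans a copy of $Y$. Choose $\mathcal B$-rays $q_v$ as in (S2).

Let $e$ be an edge from $v$ to $w$. If its label is in $\mathcal A$, then $q_v$ and $e*q_w$ lie in one copy of $Y$, and are properly homotopic relative to $v$. If its label is $g$, the squares give a proper homotopy from $q_v$ to $e*q'$, where $q'$ is an $\mathcal A$-ray at $w$. This homotopy stays uniformly close to $q_v$. By (S1), $q'$ is properly homotopic to $q_w$ relative to $w$.

A compact set $C$ meets only finitely many copies of $Y$. By (S1) and (S2), for almost all $e$ the homotopy from $q_v$ to $e*q_w$ can be chosen to miss $C$. Fix an exhaustion of $Y'$ by compact sets, and for each $e$ choose a homotopy missing as many of them as possible. Then each compact set meets only finitely many of the chosen homotopies. Placing them side by side along any ray at $v$ gives a proper homotopy of that ray to $q_v$. Hence all rays of $Y'$ are properly homotopic.
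\end{proof}

We now prove part (1) of Theorem \ref{Main}. Choose $\beta$ as in Lemma \ref{chain}(d). We claim that, for $\gamma\geq\beta$, every finite subset of $Q_\gamma$ lies in a good subgroup of $Q_\gamma$. For $\gamma=\beta$ this follows from Theorem \ref{CMthm}, and it passes to limit ordinals.

Assume the claim for $\gamma$, and let $g_1,\ldots,g_m\in Q_{\gamma+1}$. Each group $B_i=H\cap g_iQ_\gamma g_i^{-1}$ has finite index in $H$, so it is infinite and finitely generated. Choose a good subgroup $A\leq Q_\gamma$ containing $H$ and every $g_i^{-1}B_ig_i$. By $m$ applications of Lemma \ref{adjoin}, $\langle A,g_1,\ldots,g_m\rangle$ is good. This proves the claim. Applied to a finite generating set of $G$, it shows that $G$ is good.

\section{A Theorem on Kazhdan Groups}

In this section we prove Theorem \ref{Kaz}. Let $G=\langle S:R\rangle$ be a finite presentation, and let $H\asc G$ be non-amenable. We assume that $(G,H)$ has {\it relative property (T)}: each unitary representation of $G$ with almost invariant vectors has a non-zero $H$-invariant vector. We use two standard facts.

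\begin{enumerate}
\item[(T1)] Every conditionally negative definite function on $G$ is bounded on $H$ \cite{Jo}.
\item[(T2)] If a finite set $B\subset G$ generates a non-amenable group, there is a constant $\kappa_B$ such that every finitely supported $\varphi:G\to\mathbb R$ satisfies
$$\sum_v\varphi(v)^2\leq\kappa_B\sum_{b\in B}\sum_v(\varphi(vb)-\varphi(v))^2.$$
This is the spectral gap of the regular representation (Appendix G of \cite{BHV}), applied on each coset of $\langle B\rangle$.
\end{enumerate}

\begin{lemma}\label{fix}
Suppose $G$ acts by isometries on a non-empty closed convex subset $\mathcal C$ of a Hilbert space, and no non-amenable subgroup fixes two points. Then $G$ fixes a point.
\end{lemma}

\begin{proof}
For $y\in\mathcal C$, the function $g\mapsto\|yg-y\|^2$ is conditionally negative definite. By (T1) the orbit $yH$ is bounded, so $H$ fixes its circumcenter $x\in\mathcal C$. If $Q_\gamma$ fixes $x$ and $g\in Q_{\gamma+1}$, then the non-amenable group $Q_\gamma\cap g^{-1}Q_\gamma g$ fixes both $x$ and $xg$. Thus $xg=x$. By induction, $G$ fixes $x$.
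\end{proof}

If $Z\subset G$ is almost invariant, then $G$ acts by translation on the affine space $1_Z+\ell^2(G)$, and no infinite subgroup fixes two points. By Lemma \ref{fix} this space contains a constant function, so $Z$ is finite or cofinite. Hence $G$ is 1-ended.

Use the notation of Section \ref{prelim}. Fix $k$, and write $c(e)$ for the standard $\pi_k$-label of an edge $e$. For $n\geq k$, let $I_n$ be the image of $\pi_n$ in $\pi_k$. We must show that the decreasing sequence $(I_n)$ is eventually constant.

Let $\Omega_n$ be the set of right cosets of $I_n$ in $\pi_k$. An edge $e$ from $v$ to $w$ is a {\it defect} of a function $f:G\to\Omega_n$ if $f(v)c(e)\neq f(w)$. For $v\in U_n$, put $f_n(v)=I_nc(\omega)$, where $\omega$ is any path in $U_n$ from a distant vertex of $r$ to $v$. Extend $f_n$ arbitrarily to $G$. Then $f_n$ has finitely many defects, and $f_n(r_i)=I_n$ for large $i$.

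\begin{lemma}\label{defect}
There are functions $f_n':G\to\Omega_n$, each equal to $f_n$ almost everywhere, whose numbers of defects are bounded independently of $n$.
\end{lemma}

\begin{proof}
The free group $F(S)$ acts on $G\times\Omega_n$ by $(v,a)s=(vs,a\,c(e))$, where $e$ is the edge labeled $s$ at $v$. There is a finite set $V\subset G$, independent of $n$, such that all relator cells at vertices outside $V$ lie in $U_k$. So each element of $R$ fixes $(v,a)$ whenever $v\notin V$.

Let $\mathcal C_n$ be the set of functions $\xi:G\times\Omega_n\to[0,1]$ such that $\xi_v=\xi(v,\cdot)$ is a probability vector for all $v$, and is the point mass at $f_n(v)$ for almost all $v$. With the $\ell^2$-distance, $\mathcal C_n$ is a convex subset of an affine Hilbert space. Since $f_n$ has finitely many defects, $F(S)$ acts on $\mathcal C_n$ by isometries. For each $\rho\in R$ and {\it every} $\xi\in\mathcal C_n$,
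\begin{equation}\label{relator}
\|\xi\rho-\xi\|^2\leq2|V|.
\end{equation}

Let $B$ be as in (T2), and represent each $b\in B$ by a word, also written $b$. For $\xi,\eta\in\mathcal C_n$, apply (T2) to $\varphi(v)=\|\xi_v-\eta_v\|$. The word $b$ carries the fiber over $v$ bijectively to the fiber over $vb$, so the triangle inequality gives
\begin{equation}\label{unique}
\|\xi-\eta\|^2\leq\kappa_B\sum_{b\in B}\bigl(\|\xi b-\xi\|+\|\eta b-\eta\|\bigr)^2.
\end{equation}

Put $\delta(\xi)=(\sum_{s\in S}\|\xi s-\xi\|^2)^{1/2}$ and $\lambda_n=\inf_{\mathcal C_n}\delta$. We claim that $(\lambda_n)$ is bounded. If not, pass to a subsequence with $\lambda_n\to\infty$ and choose $\xi^n\in\mathcal C_n$ with $\delta(\xi^n)\leq2\lambda_n$. Divide the metric of $\mathcal C_n$ by $\lambda_n$, and take the ultralimit with base points $\xi^n$ along a non-principal ultrafilter. The result is a closed convex subset $\mathcal C$ of a Hilbert space.

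The generators move the base points a bounded rescaled distance, so $F(S)$ acts on $\mathcal C$. By (\ref{relator}) the relators act trivially, so this is an action of $G$. Inequality (\ref{unique}) passes to the limit. Every non-amenable group has a finitely generated non-amenable subgroup, so no non-amenable subgroup of $G$ fixes two points. But $\delta\geq1$ everywhere on $\mathcal C$. This contradicts Lemma \ref{fix} and proves the claim.

Take $\lambda>\sup\lambda_n$. Given $n$, choose $\xi\in\mathcal C_n$ with $\delta(\xi)\leq\lambda$, and let $f_n'(v)$ be a point at which $\xi_v$ is largest. Then $f_n'=f_n$ almost everywhere. The function $\varphi(v)=1-\max\xi_v$ has finite support, and
$$|\varphi(vs)-\varphi(v)|\leq\|(\xi s-\xi)_{vs}\|.$$
By (T2), $\sum\varphi(v)^2\leq\kappa_S\lambda^2$. So at most $16\kappa_S\lambda^2$ vertices have $\varphi\geq1/4$, and they meet at most $32|S|\kappa_S\lambda^2$ edges.

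Let $e$ be any other defect of $f_n'$, running from $v$ to $vs$. At the point $(vs,f_n'(v)c(e))$, the function $\xi s$ exceeds $3/4$ while $\xi$ is less than $1/4$. Thus $e$ contributes at least $1/4$ to $\delta(\xi)^2$, and there are at most $4\lambda^2$ such edges.
\end{proof}

\begin{lemma}\label{detour}
For each finite set $Z$ of edges of $X$ there is a finite subcomplex $Z^+\supset Z$ such that any edge path with end points outside $Z^+$ can be made to avoid the edges of $Z$ by homotopies of subpaths within $Z^+$.
\end{lemma}

\begin{proof}
Choose $m$ so that $U_m$ contains no vertex of an edge of $Z$. Let $N$ be the finite set of vertices outside $U_m$. Join each pair of vertices of $U_m$ adjacent to $N$ by a path in $U_m$. These paths and the edges meeting $N$ form a finite graph. As $X$ is simply connected, all loops in this graph are null-homotopic in some finite subcomplex $Z^+$ containing it. Now replace each excursion of the given path into $N$ by one of the chosen paths.
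\end{proof}

Let $Z_n$ be the set of defects of $f_n'$. These sets have bounded size. Passing to a subsequence, we may number their edges so that each distance between two of them, or between one of them and $1$, is bounded or tends to infinity. By local finiteness, after passing to a further subsequence,
$$Z_n=Z^0\cup g_{n,1}Z^1\cup\cdots\cup g_{n,t}Z^t,$$
where the finite sets $Z^i$ do not depend on $n$, and the distances between the points $1,g_{n,1},\ldots,g_{n,t}$ tend to infinity.

Choose $m\geq k$ so that $U_m$ misses $Z^0$. For large $n$ in the subsequence, the complexes $g_{n,i}(Z^i)^+$ are disjoint and lie in $U_m$. Take a distant vertex $r_j$ outside them with $f_n'(r_j)=I_n$. By Lemma \ref{detour}, each loop of $U_m$ at $r_j$ is homotopic in $U_m$ to a loop $\omega$ containing no defect of $f_n'$. Following $f_n'$ around $\omega$ gives $I_nc(\omega)=I_n$. Hence $I_m\leq I_n$ for arbitrarily large $n$, and the sequence $(I_n)$ is eventually constant.

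So $G$ is semistable at $\infty$. An infinite Kazhdan group is non-amenable, and the last assertion of Theorem \ref{Kaz} follows by taking $H=G$ and applying \cite{GM}. For finite groups there is nothing to prove.

\section{Simple Connectivity at $\infty$}

Throughout this section $G$ is finitely generated and $c$ is a cocycle on $G$. Suppose $c$ is $K$-normalized, $p\in G$ and $k\in K\cap pKp^{-1}$. The cocycle identity on the four points $v,vk,vkp,vp$ shows:

\medskip
\noindent$(\ast)$\quad The function $v\mapsto c(v,vp)$ is almost $(K\cap pKp^{-1})$-invariant.
\medskip

Say $c$ is {\it nearly $L$-trivial} if there are an equivalent cocycle $c'$ and finitely many {\it exceptional} left cosets of $L$ such that, for each $l\in L$, $c'(v,vl)=1$ for almost all $v$ outside those cosets. The next two lemmas develop the method of \cite{J} and \cite{CM} of moving a loop along a coset, or into a parallel coset.

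\begin{lemma}\label{near}
Let $L\leq G$ be finitely generated. Then $c$ is nearly $L$-trivial in each of the following cases.
\begin{enumerate}
\item[(a)] $L$ is finitely presented.
\item[(b)] $c$ is $H$-trivial for some infinite, finitely generated $H\prec L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set $\mathcal L$ of $L$. It suffices to show that, in almost all cosets of $L$, every $\mathcal L$-loop $\omega$ has $c(\omega)=1$. One then defines $u$ on these cosets by products along paths from a base point. In case (a), discard the finitely many cosets containing a relator loop or a backtrack with $c(\omega)\neq1$.

In case (b), assume $c$ is $H$-normalized. For $a\in\mathcal L$, the group $H_a=H\cap aHa^{-1}$ is finitely generated. By $(\ast)$, after discarding finitely many $L$-cosets, each function $v\mapsto c(v,va)$ is $H_a$-invariant. Fix an $\mathcal L$-relation, and let $\omega_v$ be the corresponding loop at $v$. On the remaining cosets, $v\mapsto c(\omega_v)$ is invariant under a finite intersection of $L$-conjugates of the groups $H_a$. This intersection is infinite. Since $c(\omega_v)=1$ for almost all $v$, the same holds for every $v$ in these cosets.
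\end{proof}

\begin{lemma}\label{shift}
Suppose $c$ is nearly $L$-trivial, with $m$ exceptional cosets. If $K\leq G$ preserves a finite subset of $G/L$ with more than $m$ points, then $c$ is $K$-trivial.
\end{lemma}

\begin{proof}
Replace $c$ by $c'$, and let $W$ be a set of representatives for the finite subset. For each coset $v_0K$, choose $w_0\in W$ so that $v_0w_0L$ is not exceptional. If $v=v_0k$, then $k^{-1}w_0L=wL$ for some $w\in W$. Put $j(v)=vw$, which lies in $v_0w_0L$.

The map $j:G\to G$ moves points a bounded distance and sends each $K$-coset into a single non-exceptional $L$-coset. For fixed $k\in K$, the elements $j(v)^{-1}j(vk)$ lie in a finite subset of $L$. So with $u(v)=c(jv,v)$, we have $c^u(v,vk)=c(j(v),j(vk))=1$ for almost all $v$.
\end{proof}

\begin{corollary}\label{die}
If $H\asc G$ lies in a finitely presented subgroup of infinite index, then every cocycle is $H$-trivial.
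\end{corollary}

\begin{proof}
Combine Lemmas \ref{near}(a), \ref{chain}(c) and \ref{shift}.
\end{proof}

Next we pass from a subgroup to larger ones, by a non-abelian form of the inflation-restriction argument.

\begin{lemma}\label{up}
Suppose $c$ is $K$-trivial.
\begin{enumerate}
\item[(a)] If $K\leq P$ and every intersection of finitely many $P$-conjugates of $K$ is 1-ended, then $c$ is $P$-trivial.
\item[(b)] If $K$ is 1-ended and $K\asc G$, then $c$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $c$ is $K$-normalized. To prove $P$-triviality, it is enough to find functions $t_p:G\to\Sigma$, for $p\in P$, such that $t_p(v)=c(v,vp)$ for almost all $v$ and
\begin{equation}\label{exact}
t_p(v)\,t_q(vp)=t_{pq}(v)\quad\hbox{for all }v\in G\hbox{ and }p,q\in P.
\end{equation}
Indeed, one can then choose representatives $v_0$ of the cosets of $P$ and put $u(v_0p)=t_p(v_0)$.

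For (a), $(\ast)$ and Lemma \ref{oneend}(a) give functions $t_p$ that are invariant under $K\cap pKp^{-1}$. The two sides of (\ref{exact}) agree for almost all $v$. Both are invariant under the infinite group $K\cap pKp^{-1}\cap pqK(pq)^{-1}$, so they agree everywhere.

For (b), let $(Q_\gamma)$ be a chain from $K$ to $G$. Every term is 1-ended by Lemma \ref{oneend}. We show by induction that $c$ is $Q_\gamma$-trivial. The successor step is (a).

Let $\mu$ be a limit ordinal. For $\gamma<\mu$, choose $u_\gamma$ so that $c^{u_\gamma}$ is $Q_\gamma$-normalized. Then $u_\gamma$ is almost $K$-invariant, and after a finite change it is $K$-invariant. For $\gamma<\gamma'<\mu$, the function $u_{\gamma'}u_\gamma^{-1}$ is almost $Q_\gamma$-invariant. It therefore agrees almost everywhere with a $Q_\gamma$-invariant function. Both functions are $K$-invariant, so they are equal. It follows that, for $q\in Q_\mu$, the function $t_q(v)=u_\gamma(v)^{-1}u_\gamma(vq)$ is the same for all $\gamma<\mu$ with $q\in Q_\gamma$. These functions satisfy (\ref{exact}).
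\end{proof}

Now let $H\asc G$ be infinite, finitely generated and of infinite index. There are two cases.

\medskip
\noindent{\bf Case 1: $Comm(H,G)$ has infinite index.} Choose $P$, $H_0$ and $H_1$ as in Lemma \ref{two}, and put $A=\langle H_0,H_1\rangle$. Define $M=P$ if $A$ has infinite index in $P$, and $M=Comm(P,G)=Comm(A,G)$ otherwise. By Lemma \ref{chain}(b), $A$ has infinite index in $M$ in either case. For each $w\in M$, the group $wAw^{-1}$ contains subgroups of finite index in $H_0$ and in $H_1$.

\begin{proposition}\label{case1}
In Case 1, every $H$-trivial cocycle is trivial.
\end{proposition}

\begin{proof}
By Lemma \ref{near}(b), $c$ is nearly $A$-trivial, say with $m$ exceptional cosets. Choose $m+1$ points of $M/A$, and subgroups $H_i'$ of finite index in $H_i$ that fix them all. By Lemma \ref{shift}, $c$ is $K$-trivial for $K=\langle H_0',H_1'\rangle$.

Let $J\leq P$ be any subgroup containing subgroups $H_i''$ of finite index in $H_i$, for $i=0,1$. Then $H_0''$ is commensurated and of infinite index in $\langle H_0'',H_1''\rangle$, so this group is 1-ended by Theorem \ref{CMthm}. As $J$ commensurates $H_0''$, Lemma \ref{oneend}(b) shows that $J$ is 1-ended. This applies to every finite intersection of $P$-conjugates of $K$, and to $P$ itself. So $c$ is $P$-trivial by Lemma \ref{up}(a), and trivial by Lemma \ref{up}(b).
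\end{proof}

\begin{proposition}\label{filt}
In Case 1, either $H$ is 1-ended or $(G,H)$ has one filtered end.
\end{proposition}

\begin{proof}
Neither alternative changes if $H$ is replaced by $H_0$, so assume $H=H_0$. Suppose $H$ is not 1-ended.

First, no coset $xA$ is $H$-finite. Otherwise $H\cap xAx^{-1}$ has finite index in $xAx^{-1}$. Then $H\cap xHx^{-1}$ has finite index in $xHx^{-1}$ and infinite index in $H$. It is ascendantly commensurated in $H$ by Lemma \ref{chain}(a). Theorem \ref{Main}(1) would then make $H$ 1-ended.

Let $f:G\to\{0,1\}$ be such that, for each $g$, $f(vg)=f(v)$ outside an $H$-finite set. We must show that $f$ is constant outside an $H$-finite set. Fix a finite symmetric generating set of $A$. Let $D$ be the $H$-finite set of those $v$ with $f(va)\neq f(v)$ for some generator $a$. Then $f$ is constant on each left coset of $A$ that misses $D$. We use repeatedly that, if $H\leq Q\prec Q'$, an $H$-finite subset of $Q'$ lies in finitely many left cosets of $Q$. In particular, only finitely many cosets in $M/A$ meet $D$, say $m$ of them.

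We claim that $f$ is constant on $P$ outside an $H$-finite set. If $A$ has finite index in $P$, this holds because $P$ lies in a bounded neighborhood of a coset $wA\subset M$ that misses $D$. Otherwise $M=P$. Let $xA$ and $xpA$ be cosets in $P$ that miss $D$. The set $x(H_1\cap pH_1p^{-1})$ meets infinitely many left cosets of $H$, so it is not $H$-finite. It therefore contains a point $v$ with $f(vp)=f(v)$. Since $v\in xA$ and $vp\in xpA$, the function $f$ has the same value on both cosets. Now choose $w_0,\ldots,w_m\in P$ in distinct left cosets of $A$. For each $v\in P$, some $vw_iA$ misses $D$. Outside an $H$-finite set, $f(v)=f(vw_i)$ for all $i$. This proves the claim.

Let $Z\subset G$ be the set on which $f$ differs from that constant, and let $(P_\gamma)$ be a chain from $P$ to $G$. We show by induction that $Z\cap P_\gamma$ is $H$-finite. Assume this for all smaller ordinals. Each $x\in P_\gamma$ commensurates an earlier term $Q$. Then $xQ$ lies in a bounded neighborhood of $Q$, so $Z\cap xQ$ is $H$-finite. In particular $xA\not\subset Z$. Hence $xA$ meets $D$ whenever $x\in Z$, and
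$$Z\cap P_\gamma\subset(D\cap P_\gamma)A.$$
If $\gamma$ is a limit, the right side lies in an earlier term. If $\gamma$ is a successor, it lies in finitely many left cosets of the preceding term. In both cases $Z\cap P_\gamma$ is $H$-finite. So $Z$ is $H$-finite.
\end{proof}

\noindent{\bf Case 2: $Comm(H,G)$ has finite index.} We work in the commensurator, so assume $H\prec G$. Put $E=E(H)$, and let $E'=E(G,H)$ be the space of ends of $\Lambda$. Take the base ray $r$ in the Cayley graph of $H$, and let $e_0\in E$ be its end. Fix $e_0'\in E'$.

\begin{proposition}\label{case2}
The based classes of $H$-trivial $\Sigma$-valued cocycles correspond bijectively, and naturally in $\Sigma$, to the locally constant functions $\Psi:E\times E'\to\Sigma$ with $\Psi(e_0,\cdot)=1$ and $\Psi(\cdot,e_0')=1$.
\end{proposition}

\begin{proof}
Each coset $x\in G/H$ is at finite Hausdorff distance from $H$. A map $x\to H$ that moves points a bounded distance is a quasi-isometry for the $\mathcal H$-metrics, and any two such maps are a bounded distance apart. So the ends of $x$ are canonically identified with $E$.

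Let $\mathcal R$ be the group of locally constant functions $E\to\Sigma$. An almost $H$-invariant function $x\to\Sigma$ has a {\it boundary value} in $\mathcal R$. Every element of $\mathcal R$ occurs, and two functions have the same boundary value exactly when they agree almost everywhere.

\medskip
\noindent{\it Construction of $\Psi$.} Let $c$ be $H$-normalized. For cosets $x$ and $y$, choose a map $j:x\to y$ that moves points a bounded distance. The function $v\mapsto c(v,jv)$ on $x$ is almost $H$-invariant. Its boundary value $\tau(x,y)\in\mathcal R$ is independent of $j$, and $\tau(x,y)\tau(y,z)=\tau(x,z)$.

Let $N\geq1$ bound the Hausdorff distance between adjacent cosets. For adjacent $x$ and $y$, consider the pairs $(v,w)\in x\times y$ at distance at most $N$. Any two are joined by a sequence of such pairs in which consecutive first entries are equal or $\mathcal H$-adjacent. Consecutive pairs form a set of diameter at most $2N+1$. With finitely many exceptions in all of $G$, they therefore have the same value of $c$. Hence:

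\medskip
\noindent$(\ast\ast)$\quad For almost all edges $(x,y)$ of $\Lambda$, the function $\tau(x,y)$ is constant, and $c$ takes this constant value on every edge from $x$ to $y$.
\medskip

Over each remaining edge of $\Lambda$, $\tau(x,y)$ determines $c$ on almost all edges from $x$ to $y$. So $\tau$ determines $c$.

Put $\sigma(x)=\tau(H,x)\cdot\tau(H,x)(e_0)^{-1}\in\mathcal R$. By $(\ast\ast)$, $\sigma(x)=\sigma(y)$ for almost all edges $(x,y)$. Thus $\sigma$ has a boundary value on $E'$. This is a locally constant function $\Phi:E\times E'\to\Sigma$ with $\Phi(e_0,\cdot)=1$. Define
$$\Psi(e,e')=\Phi(e,e_0')^{-1}\Phi(e,e').$$

Suppose $c^u$ is another $H$-normalized cocycle in the based class of $c$. Then $u$ is almost $H$-invariant. Its boundary values $u_x\in\mathcal R$ are constant for almost all $x$, and $u_H(e_0)=1$. Passing to $c^u$ replaces $\tau(x,y)$ by $u_x\tau(x,y)u_y^{-1}$. For almost all $x$ it replaces $\sigma(x)$ by $u_H\sigma(x)$. So $\Psi$ is unchanged.

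\medskip
\noindent{\it Injectivity.} Suppose $c$ and $c'$ give the same $\Psi$, and mark the data of $c'$ with primes. Put $\theta=\Phi'(\cdot,e_0')\Phi(\cdot,e_0')^{-1}\in\mathcal R$. Then $\theta(e_0)=1$ and $\Phi'=\theta\Phi$, so $\sigma'(x)=\theta\sigma(x)$ for almost all $x$. It follows that
$$u_x=\tau'(H,x)^{-1}\,\theta\,\tau(H,x)$$
is constant for almost all $x$. Choose $u:G\to\Sigma$ with boundary value $u_x$ on each $x$, taking $u$ constant on $x$ whenever $u_x$ is. Then $c^u$ is $H$-normalized, lies in the based class of $c$, and has boundary values $\tau'$. Hence $c^u=c'$.

\medskip
\noindent{\it Surjectivity.} Given $\Psi$, choose $\psi:G/H\to\mathcal R$ that is constant across almost all edges of $\Lambda$, has boundary value $\Psi$, and satisfies $\psi(x)(e_0)=1$ for all $x$. Represent each of its finitely many values by an almost invariant function on $H$, and write $\psi_x$ for the representative of $\psi(x)$. Choose $p:G\to H$ with bounded displacement on each coset, the bound depending on the coset. Put
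$$c(v,w)=\psi_{vH}(pv)^{-1}\,\psi_{wH}(pv).$$

Consider triples $v,v',v''$ of diameter at most a given constant. If $\psi$ takes one value on their three cosets, every term of the cocycle identity is $1$. The remaining triples lie in finitely many cosets, on which $p$ has bounded displacement. For almost all of them, each of the finitely many functions $\psi_x$ agrees at $pv$ and $pv'$, and the identity again holds. So $c$ is an $H$-normalized cocycle. It has $\tau(x,y)=\psi(x)^{-1}\psi(y)$. Hence $\Phi=\psi(H)^{-1}\Psi$, and $c$ gives back $\Psi$.
\end{proof}

We can now finish the proof of Theorem \ref{Main}. Let $G$ be finitely presented. Part (3) follows from Corollary \ref{die} and Lemma \ref{dict}(c).

For (4), every cocycle is $H$-trivial by Lemma \ref{dict}(c). In Case 1, $G$ is simply connected at $\infty$ by Proposition \ref{case1}, and $F(E(H)\wedge E(G,H))$ is trivial by Proposition \ref{filt}. In Case 2, the group $G_0=Comm(H,G)$ has the same pro-group as $G$. Its cocycles extend to $G$, so they too are $H$-trivial. Let $(F^{(n)})$ be the sequence defining $F(E\wedge E')$. The functions $\Psi$ of Proposition \ref{case2} form the set $\varinjlim Hom(F^{(n)},\Sigma)$. By Lemma \ref{dict}(a),
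$$\varinjlim Hom(\pi_n,\Sigma)\cong\varinjlim Hom(F^{(n)},\Sigma),$$
naturally in $\Sigma$. By Yoneda's lemma, a pro-group is determined up to pro-isomorphism by this functor. This proves (4).

The ``if'' part of (2) follows from (4). Conversely, suppose $G$ is simply connected at $\infty$. Then $H$-loops certainly die at $\infty$. The pro-group in (4) is therefore trivial, so $E(H)$ or $E(G,H)$ is a point. This completes the proof of the main theorem.

For Corollary \ref{three}, suppose $a,b>1$. Then we are in Case 2, so $a,b\in\{2,\infty\}$. The group $F^{(n)}$ is free of rank $(|E_n|-1)(|E_n'|-1)$. Each bonding map is onto and sends basis elements to basis elements or to $1$. After successive changes of basis, these maps just kill some of the generators. This gives the stated pro-groups. Finally, $H^2(G,\mathbb ZG)\cong\varinjlim Hom(\pi_n,\mathbb Z)$ (see \cite{GM}), which gives the stated rank.

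Following \cite{M16}, a finitely generated subgroup $G$ of a finitely presented group $W$ is {\it simply connected at $\infty$ in $W$} if the following holds. For each compact set $C$ in the Cayley 2-complex of $W$, all loops sufficiently far out in the Cayley graph of $G$ are null-homotopic in the complement of $C$. A recursively presented group is {\it simply connected at $\infty$} if this holds for all such $W$.

\begin{theorem}\label{fg}
Let $G$ be finitely generated, and let $H\asc G$ lie in a finitely presented subgroup of infinite index. Suppose that $H$ is 1-ended (and possibly infinitely generated), or that $H$ is infinite and finitely generated and $(G,H)$ has one filtered end. Then $G$ is simply connected at $\infty$ in every finitely presented group containing it.
\end{theorem}

\begin{proof}
Every cocycle on $G$ is $H$-trivial by Corollary \ref{die}. Under the first hypothesis it is trivial by Lemma \ref{up}(b). Under the second it is trivial by Proposition \ref{case1}, or by Proposition \ref{case2} applied to $Comm(H,G)$.

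Given $W$ and $C$, use maximal trees to label the edges of the largest subcomplex missing $C$, with values in the product of the fundamental groups of its components. As in Lemma \ref{dict}, this defines a cocycle on $W$. Its restriction to $G$ is trivial. So loops sufficiently far out in the Cayley graph of $G$ have trivial label, and are null-homotopic in the complement of $C$.
\end{proof}

\section{Higher Connectivity at $\infty$}

Let $K$ be an infinite group of type $F_{n+1}$. Let $X$ be an $n$-connected $(n+1)$-complex on which it acts freely and cocompactly. Then $K$ is {\it $n$-connected at $\infty$} if for each compact $C$ there is a compact $D$ such that spheres of dimension at most $n$ in $X-D$ are null-homotopic in $X-C$.

Say a group $K$ has property $\mathcal V_m$ if $H^i(K,\mathbb ZK\otimes V)=0$ for all $i\leq m$ and all abelian groups $V$. For $K$ and $X$ as above and $1\leq i\leq n+1$,
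$$H^i(K,\mathbb ZK\otimes V)\cong\varinjlim\widetilde H^{i-1}(X-C;V).$$
By universal coefficients, $\mathcal V_{n+1}$ is equivalent to pro-triviality of the reduced homology at $\infty$ in degrees at most $n$. By the pro-Hurewicz theorem, for $n\geq1$ the group $K$ is $n$-connected at $\infty$ exactly when it is simply connected at $\infty$ and has $\mathcal V_{n+1}$ (see Chapters 12, 13 and 17 of \cite{Ge}).

A module $\mathbb ZK\otimes V$ restricts to a module of the same form over any subgroup. By Shapiro's lemma, $\mathcal V_m$ is an invariant of commensurability. The next lemma is of a well-known type; compare \cite{Kr} and \cite{BFS}.

\begin{lemma}\label{spec}
Suppose $Q$ has $\mathcal V_m$. If $Q\prec P$ and $N=\mathbb ZP\otimes V$, then the restriction $H^{m+1}(P,N)\to H^{m+1}(Q,N)$ is injective. If $Q\asc P$, then $P$ has $\mathcal V_m$.
\end{lemma}

\begin{proof}
Suppose $Q\prec P$. The resolution of $\mathbb Z$ by the modules $\mathbb Z[(P/Q)^{j+1}]$ gives a spectral sequence converging to $H^*(P,N)$. Its term $E_1^{j,i}$ is a product of groups $H^i(J,N)$ with $J$ commensurable with $Q$, and $E_1^{0,i}=H^i(Q,N)$. The rows $i\leq m$ vanish. This gives both the injectivity and $\mathcal V_m$ for $P$.

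Each limit term of a chain is countable, so it is the union of a sequence of earlier terms. Milnor's $\varprojlim^1$ sequence shows that $\mathcal V_m$ passes to such unions. The last assertion follows by induction.
\end{proof}

We now prove Theorem \ref{High}. The group $H$ is finitely presented and 1-ended, so $G$ is simply connected at $\infty$ by Theorem \ref{Main}. Also, $H$ has $\mathcal V_n$. By Lemma \ref{chain}(b), there is a subgroup $P$ with $H\prec P\asc G$ in which $H$ has infinite index. By Lemma \ref{spec}, it suffices to show that every class $z\in H^{n+1}(P,\mathbb ZP\otimes V)$ restricts to zero on $H$.

Let $J\leq P$ be commensurable with $H$. Since $J$ has type $F_{n+1}$,
$$H^{n+1}(J,\mathbb ZP\otimes V)=\bigoplus_{Jx\subset P}H^{n+1}(J,\mathbb Z[Jx]\otimes V).$$
Let $Z_J\subset P$ be the union of the finitely many cosets on which the restriction of $z$ has a non-zero component. Suppose $J'$ has finite index in $J$ and $J'y\subset Jx$. Restriction followed by projection,
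$$H^{n+1}(J,\mathbb Z[Jx]\otimes V)\to H^{n+1}(J',\mathbb Z[J'y]\otimes V),$$
is the Shapiro isomorphism. So $Z_{J'}=Z_J$, and hence $Z_J=Z_H$ for all such $J$.

Each $p\in P$ acts trivially on the cohomology of $P$, so $pZ_H=Z_{pHp^{-1}}=Z_H$. Thus $Z_H$ is empty or all of $P$. It is a finite union of cosets of a subgroup of infinite index, so it is empty. Therefore $P$ has $\mathcal V_{n+1}$, and so does $G$. This proves Theorem \ref{High}.

\end{document}
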